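\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EEnd}{\mathcal{E}nd}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\ki}{\mathcal I}
\newcommand{\km}{\mathcal M}
\newcommand{\kn}{\mathcal N}
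\newcommand{\kt}{\mathcal T}
\newcommand{\ky}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\bT}{\mathbf T}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Ssect}[2]{\subsection{\textmd{\textsc{#1}}}\label{#2}}
\begin{document}
\title[Persistence and formal moduli of wide extensions]
{Persistence and formal moduli of wide extensions of sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective scheme over $\C$, embedded by $\ko_X(1)$, and let
\[(L)\qquad\qquad 0\lra A\lra E\lra F\lra 0\]
be an exact sequence of coherent sheaves in which $A$ is much more positive
than $F$. We ask what becomes of $A$ when $E$ is deformed. If $\Ext^1(A,F)=0$,
it deforms along with $E$. On a surface, however, positivity does not give this
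vanishing: if $F$ is torsion free and $\Hom(A,F^{**})=0$, then $\Ext^1(A,F)$
contains $\Hom(A,F^{**}/F)$.

We write $S$ for the base of a semi-universal deformation of $E$, and $R_E$ for
its completed local ring, the \emph{formal module} of $E$.

\Ssect{Unstable bundles on surfaces}{i1}
Str\o mme \cite{st} studied unstable bundles of rank 2 on $\P_2$. In a suitable
numerical range, the general one keeps its degree of instability under
deformation, and $S$ is not reduced. Components made of unstable sheaves of
rank 2 were later described on ruled surfaces by Walter \cite{wa} and on K3
surfaces by Mizuno \cite{mi}.

The closest earlier work is that of Dr\'ezet \cite{dr} on \emph{wide
extensions}, which have arbitrary rank. On a smooth surface these are sequences
$(L)$ with $A$ and $E$ locally free and $F$ torsion free, subject to several
conditions. With $B=F^{**}$, the only ones we shall use are
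\[(H)\qquad \Hom(A,B)=\Ext^1(A,B)=\Ext^2(B,A)=0,\qquad
A\text{ and }B\text{ are 2-smooth.}\]
A bundle $G$ is \emph{2-smooth} if the trace $\Ext^2(G,G)\to H^2(\ko_X)$ is
injective.

Dr\'ezet's theorem \cite[9.3.1]{dr} concerns a surface with Picard group
$\mathbb Z$ and wide extensions with $A=A_0(d)$, where $A_0$ and $F$ are
semistable with fixed invariants. It says that for $d\gg0$ the deformations of
$E$ have the same type as $E$, in the sense that the Harder--Narasimhan polygon
is constant. The proof rests on the Bogomolov inequality, and no bound for $d$
is given. Dr\'ezet also computes $R_E$ modulo the cube of its maximal ideal,
under a vanishing hypothesis, when $p_g(X)=0$ and $B/F$ is the structure sheaf
of distinct points \cite[9.2.3]{dr}.

We remove the hypotheses on the Picard group, the dimension and semistability,
and replace $d\gg0$ by a necessary and sufficient condition and a sharp bound.
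On surfaces we then determine the whole of $R_E$, for arbitrary $B/F$.

\Ssect{Persistent extensions}{i2}
Let $A$, $B$ be coherent sheaves on $X$, with $B$ of depth at least 2 at every
closed point of its support. A sheaf $T$ of finite length has a cycle
$[T]=\sum{\rm length}(T_x)\,x$. Fix an effective zero-cycle
$\gamma=\sum_{x\in Z}\ell_x\,x$ with support $Z$, and put
\[\ell=\sum_{x\in Z}\ell_x,\qquad \ki_\gamma=\prod_{x\in Z}\m_x^{\ell_x},
\qquad U=X\setminus Z .\]
An \emph{extension of type} $(A,B,\gamma)$ is an exact sequence
$0\to A'\to E\to F\to0$, where $A'\subset A$ and $F\subset B$ have finite
colength and $[A/A']+[B/F]\le\gamma$.

We call it \emph{persistent} if every deformation $\ke$ of $E$ over $\C[[t]]$
has the following property. There are a sheaf $F'$ with $F\subset F'\subset B$,
a deformation $\kf'$ of $F'$, and a morphism $\ke\to\kf'$ which lifts $E\to F'$
and is surjective on the generic fibre. All small deformations of $E$ then have
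a subsheaf whose Hilbert polynomial differs from that of $A$ by a constant
(proposition \ref{nearby}). Consider the conditions
\begin{align*}
(C)\qquad&\Ext^1(A',B)=0\ \text{ for all }A'\subset A\text{ of finite colength
with }[A/A']\le\gamma,\\
(J)\qquad&\Ext^1(\ki_\gamma A,B)=0 .
\end{align*}
The second implies the first.

\begin{thA}
{\rm 1 -} All extensions of type $(A,B,\gamma)$ are persistent if and only if
$(C)$ holds.

{\rm 2 -} Let $A=A_0(d)$, where $A_0$ is $m$-regular. Let $m'$ be such that
$H^0(B(1-n))=H^1(B(-n))=0$ for all $n\ge m'$. Then $(J)$ and $(C)$ hold as soon
as
\[d\ \ge\ m+m'+\ell .\]

{\rm 3 -} This bound is sharp. For each $\ell\ge1$ there is a wide extension on
$\P_2$ with $d=m+m'+\ell-1$ which is not persistent, and whose
Harder--Narasimhan polygon drops under deformation.
\end{thA}

An integer $m'$ always exists, and every torsion free sheaf $F$ on a normal
variety of dimension at least 2 has finite colength in a suitable $B$
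(cf.\ \ref{cond}). Dr\'ezet's theorem is therefore a special case (corollary
\ref{polygon}). The proof uses the elementary modifications of Langton
\cite{la}, \cite[2.B]{hl}, with the length of $B/F$ playing the part of
semistability. The morphisms $E\to F'$ are, for pure $B$, quotient husks in the
sense of Koll\'ar \cite{ko}.

\Ssect{The formal module}{i3}
Now let $X$ be a smooth surface. Let $(L)$ be an extension with $A$, $E$ locally
free, $F$ torsion free and $T=B/F\ne0$, where $B=F^{**}$. Assume $(H)$ and take
$\gamma=[T]$. Let $r_0$, $r_1$ be the ranks of $A$, $B$. By Serre duality, $(J)$
is the separation of jets
\[H^1(B^*\ot A\ot\omega_X\ot\ki_\gamma)=0.\]

For $x\in Z$, take vector spaces $V$, $W_A$, $W_B$ of dimensions $\ell_x$,
$r_0$, $r_1$. Let $\ky_x$ be the scheme of the linear maps
\[b_1,b_2:V\to V,\qquad i=(i_A,i_B):W_A\oplus W_B\to V,\qquad
j=(j_A,j_B):V\to W_A\oplus W_B\]
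such that
\[[b_1,b_2]+ij=0,\qquad j_B\,w(b_1,b_2)\,i_A=0\quad\text{for every word }w .\]
The first equation is the ADHM equation \cite{do}, \cite[ch.~2]{na1}. The others
define, set-theoretically, Nakajima's tensor product variety for the Jordan
quiver \cite{na2}, \cite{na3}. The extension $(L)$ determines a point of
$\prod_x\ky_x$. Let $Q$ be the completed local ring at this point, modulo the
$p_g(X)$ explicit nilpotent elements defined in \ref{glue}.

\begin{thB}
{\rm 1 -} If $(J)$ holds, then in every deformation of $E$ over an Artinian
ring the subbundle $A_{|U}\subset E_{|U}$ extends, in a unique way. If
$p_g(X)=0$, this property of $E$ is equivalent to $(J)$.

{\rm 2 -} If $(J)$ holds, $R_E$ and $Q$ become isomorphic after adjoining formal
variables to each.

{\rm 3 -} If only $(C)$ is assumed, the same is true of the reduced rings.
Moreover $S_{\rm red}$ is smooth if $\min(r_0,r_1)=1$, and otherwise has exactly
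$\prod_{x\in Z}(\ell_x+1)$ irreducible components.
\end{thB}

The criterion in 1 is exact for each individual $E$, although it involves only
the cycle of $T$. The reason is that the local obstructions fill out exactly the
dual of the space of jets of order $\ell_x-1$, whatever the module $T_x$
(theorem \ref{obs}).

\Ssect{Multiple deformations}{i4}
We keep the setting of \ref{i3}. Let $V_n\subset\Ext^1(E,E)$ be the set of first
order deformations which extend over $\C[t]/(t^n)$. In \cite[1.7]{dr} Dr\'ezet
asks for the sets $V_n$, and for the least $n$ from which they are constant. He
expects that for $d\gg0$ their intersection is the space $\bT$ of first order
deformations to which both $A\to E$ and $E\to B$ extend.

For $F\subset F'\subset B$, let $\pi':E\to F'$ be the natural morphism, and put
\[\bT(F')=\{\sigma\in\Ext^1(E,E)\ ;\ \pi'\circ\sigma\in\Ext^1(F',F')\circ\pi'\}.\]

\begin{thC}
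Assume $(C)$, and let $n_0=2+\max_x\ell_x$.

{\rm 1 -} For all $n\ge n_0$ we have $V_n=\bigcup_{F\subset F'\subset B}\bT(F')$.

{\rm 2 -} Suppose that $p_g(X)=0$, and that $T$ is the structure sheaf of a
curvilinear scheme near some point where $\ell_x$ is maximal. Then
$V_{n_0-1}\ne V_{n_0}$.

{\rm 3 -} If $E$ has rank $2$, then $\bigcap_nV_n=\bT$. If $E$ has rank at least
$3$ and some $\ell_x$ equals $1$, then $\bigcap_nV_n\ne\bT$.
\end{thC}

So the expectation is right in rank 2, and wrong for generic wide extensions of
higher rank. The same goes for the assertion in \cite[1.5]{dr} that $\bT$ is the
tangent space of $S_{\rm red}$.

\Ssect{Questions}{i5}
The converse in theorem A uses sheaves $E$ which need not be locally free. We
obtain it with vector bundles on a surface when $A$ and $B$ have the same rank,
under a positivity assumption (corollary \ref{convb}).

\begin{quest}
Does corollary \ref{convb} hold when the ranks are different?
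\end{quest}

If all $\ell_x$ equal 1, theorem C gives every $V_n$ with $n\ge3$. In general,
the $V_n$ with $n<n_0$ are described here only through the equations of the
schemes $\ky_x$.

\begin{quest}
From which $n$ is $V_n$ constant when $T$ is not curvilinear?
\end{quest}

\Ssect{Plan of the following chapters}{i6}
Chapter 2 collects the results that we quote and compares $(C)$ and $(J)$.
Theorem A is proved in chapter 3. Chapter 4 is a local study at a point of $Z$.
The local results are glued in chapter 5, which proves theorem B. Chapter 6
proves theorem C.

\section{Preliminaries}

\Ssect{Notations and quoted results}{nota}
We put $R_n=\C[t]/(t^n)$ and $R_\infty=\C[[t]]$. The letter $\Lambda$ denotes a
local Artinian $\C$-algebra with residue field $\C$ and maximal ideal
$\m_\Lambda$. A \emph{small extension} is a surjection $\Lambda'\to\Lambda$ with
one-dimensional kernel, together with a generator $\epsilon$ of this kernel.
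Deformations are flat, and come with an identification of the closed fibre.

We use the following facts.

(a) (Schlessinger \cite{sc}.) A functor of Artin rings $G$ satisfying the
conditions $(H_1)$--$(H_3)$ of \cite{sc} has a hull. Its tangent space acts
transitively, and functorially, on the lifts of an element along a small
extension. Let $R$ be a complete local noetherian $\C$-algebra and
$h_R=\Hom(R,-)$. It follows that a morphism $h_R\to G$ is smooth if it is
surjective on tangent spaces and if an element of $h_R(\Lambda)$ lifts along a
small extension whenever its image does. If $h_R\to G$ is smooth, then $R$ is a
power series ring over the hull of $G$.

(b) The variety of pairs of commuting matrices is irreducible \cite{mt}, and so
is the variety of pairs of commuting nilpotent matrices \cite{ba}.

(c) The fixed locus of a connected unipotent group acting on a connected
projective variety is nonempty and connected \cite{ho}.

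(d) The logarithm identifies the deformations over $\Lambda$ of a line bundle on
a $\C$-scheme $Y$ with $H^1(Y,\ko_Y)\ot\m_\Lambda$. In particular they are
unobstructed. Their automorphisms are the elements of
$1+H^0(Y,\ko_Y)\ot\m_\Lambda$, so these lift as well.

\Ssect{The conditions $(C)$ and $(J)$}{cond}
The depth hypothesis on $B$ means that $H^0_x(B)=H^1_x(B)=0$ at every closed
point $x$. Equivalently, $\Hom(T,B)=\Ext^1(T,B)=0$ for all $T$ of finite length.
So if $A''\subset A'$ has finite colength, then
\begin{equation}\label{depth}
\Hom(A',B)=\Hom(A'',B),\qquad \Ext^1(A',B)\subset\Ext^1(A'',B).
\end{equation}
The hypothesis also gives $H^0(B(-n))=H^1(B(-n))=0$ for $n\gg0$, by the
Enriques--Severi--Zariski lemma \cite[XII.1]{sga}. Thus $m'$ exists.

Let $F$ be torsion free on a normal variety of dimension at least 2. Let
$B\subset F^{**}$ be the inverse image of the largest subsheaf of finite length
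of $F^{**}/F$. Then $H^1_x(B)=H^0_x(F^{**}/B)=0$, so $B$ satisfies the depth
hypothesis.

\begin{lemm}\label{bound}
Condition $(J)$ implies $(C)$. With the notations of theorem A, $(J)$ holds if
$d\ge m+m'+\ell$.
\end{lemm}

\begin{proof}
If $[A/A']\le\gamma$ then $\ki_\gamma A\subset A'$, so the first assertion
follows from \eqref{depth}.

We use the standard properties of regularity \cite[lecture 14]{mu}. If $G$ is
$k$-regular, then $G(k)$ is generated by its sections, so $H^1(\m_xG(k))=0$. The
twists of $G$ and $\m_xG$ have the same cohomology in degrees at least 2. Hence
$\m_xG$ is $(k+1)$-regular. By induction $\ki_\gamma A$ is $(-n)$-regular, where
$n=d-m-\ell\ge m'$. On the ambient projective space $\P$, evaluation of sections
gives an exact sequence
\[0\lra K\lra\ko_\P(n)^{\oplus N}\lra\ki_\gamma A\lra0\]
in which $K$ is $(1-n)$-regular, hence a quotient of a sum of copies of
$\ko_\P(n-1)$. So $\Hom(K,B)=0$ and $\Ext^1_\P(\ko_\P(n),B)=0$. Therefore
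$\Ext^1_\P(\ki_\gamma A,B)=0$, and this group contains
$\Ext^1_X(\ki_\gamma A,B)$.
\end{proof}

\section{Persistent extensions}

\Ssect{The filtration of a deformation}{filt}
Let $0\to A'\to E\to F\to0$ be an extension of type $(A,B,\gamma)$. Let $\ke$ be
a deformation of $E$ over $R_N$, where $1\le N\le\infty$. We let $t$ act by zero
on $B$.

\begin{lemm}\label{langton}
Assume $(C)$. There are coherent subsheaves
$\ke=\ke^0\supset\ke^1\supset\cdots$ and morphisms $\pi_k:\ke^k\to B$, for
$0\le k<N$, such that $\pi_0$ is induced by $E\to F$ and
\[\ke^{k+1}=\ker(\pi_k),\qquad \pi_{k+1}(te)=\pi_k(e)\quad
\text{for }e\in\ke^k,\ k+1<N .\]
The sheaves $F^k=\im(\pi_k)$ increase with $k$. The sheaf $A^k=\ke^{k+1}/t\ke^k$
embeds in $A'$, with $[A'/A^k]=[F^k/F]$.
\end{lemm}

\begin{proof}
We have $A^0=A'$ and $F^0=F$. Suppose $\pi_k$ constructed, with $k+1<N$. The
kernel of $t$ on $\ke$ is zero if $N=\infty$. Otherwise it is
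$t^{N-1}\ke\subset t^{k+1}\ke\subset\ke^{k+1}$. So $t$ maps
$F^k=\ke^k/\ke^{k+1}$ isomorphically onto $t\ke^k/t\ke^{k+1}$, and we get an
exact sequence on $X$
\[0\lra F^k\lra\ke^{k+1}/t\ke^{k+1}\lra A^k\lra0 .\]
Now $[A/A^k]=[A/A']+[F^k/F]\le\gamma$, so $\Ext^1(A^k,B)=0$. Hence the inclusion
$F^k\subset B$ extends to the middle term, and this defines $\pi_{k+1}$. The
kernel $A^{k+1}$ of the extended morphism meets $F^k$ in zero. It therefore
embeds in $A^k$, with cokernel $F^{k+1}/F^k$.
\end{proof}

For $k+n\le N$ put $\kf^k_n=\ke^k/\ke^{k+n}$. This sheaf of $R_n$-modules is
filtered, with graded pieces $F^k,\dots,F^{k+n-1}$, and $t$ induces the inclusion
of each piece in the next. Where these inclusions are bijective, the filtration
is the $t$-adic one and the sheaf is flat. Thus:
\begin{equation}\label{flat}
\kf^k_n\text{ is a deformation of }F^k\text{ over }R_n
\text{ on the open set where }F^k=F^{k+n-1}.
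\end{equation}
This open set contains $U$, and $t^k:\kf^0_n\to\kf^k_n$ is an isomorphism on $U$.

\Ssect{The criterion}{crit}

\begin{theo}\label{main}
All extensions of type $(A,B,\gamma)$ are persistent if and only if $(C)$ holds.
\end{theo}

\begin{proof}
Assume $(C)$, and apply lemma \ref{langton} with $N=\infty$. As $B/F$ has finite
length, there is $k$ such that $F^k=F^{k+1}=\cdots$. Call this sheaf $F'$. By
\eqref{flat}, the $\kf^k_n$ form a compatible system of flat quotients of the
sheaves $\ke^k/t^n\ke^k$. They define an $R_\infty$-point of the Quot scheme of
$\ke^k$, that is, a surjection $\ke^k\to\kf'$ onto a deformation of $F'$. Compose
it with $t^k:\ke\to\ke^k$. The result lifts $E\to F'$, because
$\pi_k(t^ke)=\pi_0(e)$, and it is surjective after inverting $t$.

Conversely, let $[A/A']\le\gamma$ and $0\ne\eta\in\Ext^1(A',B)$. The class $t\eta$
defines a non-split extension
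\[0\lra B\ot R_\infty\lra\ke\lra A'\ot R_\infty\lra0,\]
and $\ke$ is a deformation of $E=A'\oplus B$. Suppose that $0\to A'\to E\to B\to0$
is persistent. Then $F'=B$, and $B\ot R_\infty\to\ke\to\kf'$ is the identity
modulo $t$. Since $\kf'$ is flat and $X$ is proper, this composite is an
isomorphism. So the extension splits, a contradiction.
\end{proof}

\begin{prop}\label{nearby}
Let $0\to A'\to E\to F\to0$ be persistent. Let $(E_y)_{y\in Y}$ be a flat family
parametrized by a scheme of finite type, with $E_{y_0}=E$. For all $y$ in a
neighbourhood of $y_0$, the sheaf $E_y$ has a quotient with Hilbert polynomial
$P_F+k$ for some $k$ with $0\le k\le\ell$.
\end{prop}

\begin{proof}
The set $Y'$ of such $y$ is the image of finitely many relative Quot schemes, so
it is closed. If $y_0$ were in the closure of $Y\setminus Y'$, some morphism
$\Spec(R_\infty)\to Y$ would send the closed point to $y_0$ and the generic point
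outside $Y'$. This contradicts persistence.
\end{proof}

The proposition also applies to analytic families, since these are locally
induced from a Quot scheme.

\begin{coro}\label{polygon}
Let $X$ be a smooth projective variety of dimension at least $2$, and let $A_0$,
$F$ be $\mu$-semistable torsion free sheaves. Define $B$ as in \ref{cond}, and let
$\ell$ be the length of $B/F$. Suppose that $d\ge m+m'+\ell$ and
$\mu(A_0(d))>\mu(F)$. Then for every extension $0\to A_0(d)\to E\to F\to0$, the
small deformations of $E$ have the same Harder--Narasimhan polygon as $E$.
\end{coro}

\begin{proof}
By \ref{bound}, \ref{main} and \ref{nearby}, they contain a subsheaf with the
rank and degree of $A_0(d)$. So their polygon lies above that of $E$. It lies
below by semicontinuity \cite{sh}.
\end{proof}

When $A_0$ and $F$ range over bounded families on a surface, as in \cite{dr}, the
sheaves $F^{**}$ are bounded too, so one bound for $d$ serves for all.

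\Ssect{Vector bundles which are not persistent}{sharp}
Here $X$ is a smooth surface, and $A$, $B$ are vector bundles of the same rank
with $\Hom(A,B)=0$.

\begin{prop}\label{degen}
Let $0\to B\to E'\xrightarrow{\rho}A'\to0$ be a non-split extension, with $E'$
locally free and $A'\subset A$ of finite colength. Let $\phi:B\to A$ be
invertible at the points of the support of $A/A'$, and put $F=\phi^{-1}(A')$, so
that $B/F\simeq A/A'$. Then $E'$ specializes to a vector bundle $E$ which is a
non-persistent extension $0\to A\to E\to F\to0$.
\end{prop}

\begin{proof}
Write local sections of $E'\ot R_\infty$ as $e\equiv e_0+te_1+t^2e_2$ modulo $t^3$.
Let $\ke$ be the subsheaf defined by $e_0\in B$ and $\phi(e_0)=\rho(e_1)$. It is
stable under $t$ and contains $t^2(E'\ot R_\infty)$. Put $E=\ke/t\ke$.

The morphism $e\mapsto e_0$ maps $\ke$ onto $F$, with kernel
$\ke^1=\{e_0=0,\ e_1\in B\}$. The morphism $e\mapsto\rho(e_2)-\phi(e_1)$ maps
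$\ke^1$ onto $A'+\phi(B)=A$, with kernel $t\ke$. This gives the extension, and
shows that $E$ is locally free where $A'=A$. Near the other points put
$\nu=\phi^{-1}\rho$, a local endomorphism of $E'$ with $\nu^2=0$. The image of
$t+\nu$ lies in $\ke$, and it contains the multiples of $t^2=(t+\nu)(t-\nu)$.
Every $e\in\ke$ is congruent to $(t+\nu)e_1$ modulo $t^2$. So $t+\nu$ is an
isomorphism onto $\ke$ near these points, and $E$ is locally free.

Suppose that $\psi:\ke\to\kf'$ lifts $E\to F'$. On $\ke^1$ it is divisible by $t$.
The reduction of $\psi/t$ is a morphism to $B$ from
$\ke^1/t\ke^1\simeq B\oplus A'$, the isomorphism being
$e\mapsto(e_1,\rho(e_2))$. It vanishes on $A'$ by \eqref{depth}. On $t\ke$ it is
$e\mapsto e_1$, so it is the identity on $F$, hence on $B$. Thus
$\psi(e)/t\equiv e_1$ modulo $t$ on all of $\ke^1$. Consequently
$f\mapsto\psi(t^2f)/t^2$ defines modulo $t$ a morphism $E'\to B$. For $f\in B$
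its value is $\psi(tf)/t\equiv f$. It splits the given extension, a
contradiction.
\end{proof}

\begin{coro}\label{convb}
Suppose moreover that $\HHom(B,A)$ is generated by its sections. Then $(C)$ holds
if and only if all extensions $0\to A\to E\to F\to0$ with $E$ locally free and
$[B/F]\le\gamma$ are persistent.
\end{coro}

\begin{proof}
Suppose that $(C)$ fails. Choose $A'$ maximal with $[A/A']\le\gamma$ and
$\Ext^1(A',B)\ne0$, and a non-split extension $0\to B\to E'\to A'\to0$. By the
depth of $B$, the sheaf $A''=E'^{**}/B$ is torsion free, so $A'\subset A''\subset
A$. The extension $E'^{**}$ of $A''$ by $B$ is not split, hence $A''=A'$ and $E'$
is locally free. A general $\phi:B\to A$ is invertible along $Z$, and proposition
\ref{degen} applies.
\end{proof}

\begin{exam}\label{plane}
On $\P_2$ take $A_0=B=\ko$, so that $m=0$ and $m'=2$, and take $d=\ell+1$. Let $Y$
be the complete intersection of a line and a curve of degree $\ell$. Apply
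proposition \ref{degen} to the Koszul sequence
\[0\lra\ko\lra\ko(1)\oplus\ko(\ell)\lra\ki_Y(\ell+1)\lra0 .\]
We obtain a non-persistent wide extension $0\to\ko(\ell+1)\to E\to\ki_Y\to0$ which
deforms to $\ko(1)\oplus\ko(\ell)$. (For specializations of rank 2 bundles on
$\P_2$, compare \cite{st}.) With \ref{bound} and \ref{main}, this proves
theorem A.
\end{exam}

\section{Local study}

From now on we are in the setting of \ref{i3}. We have an exact sequence
$0\to A\to E\to B\to T\to0$, and we put $\kn=\HHom(A,B)$. The natural morphism
$\EEnd(E)\to\kn$ is surjective on $U$. Its kernel is denoted by $\gp$.

\Ssect{Pairs}{pairs}
A \emph{pair} over $\Lambda$ is a deformation $E_\Lambda$ of $E$, together with a
subbundle $A_\Lambda\subset E_{\Lambda|U}$ which lifts $A_{|U}$. We write
$B_\Lambda$ for the quotient bundle on $U$. The definition also makes sense on an
open subset of $X$, and on $\Spec(\widehat\ko_{X,x})$ for $x\in Z$, with $U$
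replaced by the punctured spectrum $U_x$.

Let $D^+$ and $D_x$ be the functors of isomorphism classes of pairs on $X$ and on
$\Spec(\widehat\ko_{X,x})$. Bundles and subbundles glue over fibre products of
Artinian rings, so these functors satisfy $(H_1)$ and $(H_2)$. The tangent space
of $D_x$ is the cokernel of $\EEnd(E)_x\to\kn_x$, which has finite dimension.

Let $\Lambda'\to\Lambda$ be a small extension and $E_{\Lambda'}$ a lift of
$E_\Lambda$. The local lifts of $A_\Lambda$ inside $E_{\Lambda'}$ form a torsor
under $\kn_{|U}$. For an element of $D_x(\Lambda)$ the lift $E_{\Lambda'}$ is
unique up to isomorphism. The class of the torsor in
\[H^1(U_x,\kn)=H^2_x(\kn)\]
is then the \emph{obstruction}: it vanishes if and only if the pair lifts.

In the rest of this chapter $x$ is fixed, $l=\ell_x$, and
$O=\widehat\ko_{X,x}=\C[[z_1,z_2]]$. We trivialize the completions of $A$ and $B$
as $W_A\ot O$ and $W_B\ot O$, and put $W=W_A\oplus W_B$. We compute cohomology on
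$U_x$ with the cover $\{z_1\ne0\}$, $\{z_2\ne0\}$. Thus $H^2_x(O)$ has basis
$z_1^{-p-1}z_2^{-q-1}$, where $p,q\ge0$.

\Ssect{Monads}{monads}
Let $\km$ be the scheme of the $\zeta=(b_1,b_2,i,j)$ with $[b_1,b_2]+ij=0$, and let
$\ky=\ky_x\subset\km$ be as in \ref{i3}. Put $P_k=z_k-b_k$. To $\zeta$ one
associates the usual complex
\[V\ot O\xrightarrow{\ \partial_0\ }(V\oplus V\oplus W)\ot O
\xrightarrow{\ \partial_1\ }V\ot O,\]
\[\partial_0(v)=(P_1v,P_2v,jv),\qquad\partial_1(v_1,v_2,w)=-P_2v_1+P_1v_2+iw .\]
Let $E(\zeta)$ be its middle cohomology. We use the same notation for data with
coefficients in $\Lambda$, over $O_\Lambda=O\ot\Lambda$.

If $i_A=0$ and $j_B=0$, then $b_1$ and $b_2$ commute. The inclusion of $W_A$ and
the projection to $W_B$ then give morphisms
$W_A\ot O_\Lambda\to E(\zeta)\to W_B\ot O_\Lambda$.

\begin{lemm}\label{datum}
Let $0\to W_A\ot O_\Lambda\to G\to W_B\ot O_\Lambda\to T_\Lambda\to0$ be an exact
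sequence of $O_\Lambda$-modules, with $T_\Lambda=V\ot\Lambda$ as a
$\Lambda$-module. Let $b_k$ be multiplication by $z_k$, let $i_B$ be induced by the
last morphism, and let $i_A=0$, $j_B=0$. There is a unique $j_A$ for which
$E(\zeta)\simeq G$, compatibly with the morphisms from $W_A\ot O_\Lambda$ and to
$W_B\ot O_\Lambda$.
\end{lemm}

\begin{proof}
With $W$ omitted, the complex is the Koszul resolution of $T_\Lambda$. So with only
$W_A$ omitted, its cohomology is $F_\Lambda=\ker(W_B\ot O_\Lambda\to T_\Lambda)$.
This gives an extension of $F_\Lambda$ by $V\ot O_\Lambda$, whose push-out by $-j_A$
is $E(\zeta)$. By the Koszul resolution,
\[\Ext^1(F_\Lambda,W_A\ot O_\Lambda)=\Ext^2(T_\Lambda,W_A\ot O_\Lambda)\]
is the quotient of $\Hom(V,W_A)\ot O_\Lambda$ by the elements $f_1P_1+f_2P_2$. Each
class has a unique constant representative.
\end{proof}

For $\Lambda=\C$ the lemma gives a point $\zeta_x\in\ky$ with
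$E(\zeta_x)=\widehat E_x$. Call a subspace of $V$ \emph{invariant} if it is
preserved by $b_1$ and $b_2$. The point $\zeta_x$ has the following properties:
\begin{enumerate}
\item[(i)] $i_A=0$, $j_B=0$, and $b_1$, $b_2$ commute and are nilpotent;
\item[(ii)] no proper invariant subspace contains $\im(i_B)$;
\item[(iii)] no nonzero invariant subspace is contained in $\ker(j_A)$.
\end{enumerate}
Given (i), property (ii) says that $\partial_1$ is surjective. Property (iii) says
that $\partial_0$ is injective at the origin, so that the cohomology is free. A
point satisfying (i)--(iii) will be called \emph{special}. Everything in this
chapter applies to any special point.

The scheme $\km$ is smooth at $\zeta_x$. Indeed, let $\xi\in\End(V)$ be orthogonal,
for the trace form, to the image of the differential of $[b_1,b_2]+ij$. Then $\xi$
commutes with $b_1$, $b_2$ and $\xi i_B=0$, so $\xi=0$ by (ii).

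Let $(\widehat\ko_\km,\n)$ be the completed local ring at $\zeta_x$, let $I$ be the
ideal of $\ky$ in it, and put $c_{pq}=j_Bb_2^qb_1^pi_A$. The entries of $i_A$ and
$j_B$ lie in $\n$, so $I\subset\n^2$.

\begin{lemm}\label{CH}
The entries of the $c_{pq}$ with $p+q<l$ generate $I$. Those of the other $c_{pq}$
lie in $\n I$.
\end{lemm}

\begin{proof}
For words $w$, $w'$ in $b_1,b_2$, the matrix
\[j_Bw[b_1,b_2]w'i_A=-(j_Bwi_A)(j_Aw'i_A)-(j_Bwi_B)(j_Bw'i_A)\]
has its entries in $\n I$. So modulo $\n I$, the matrix $j_Bwi_A$ does not depend on
the order of the letters of $w$. For $\lambda\in\C$, the non-leading coefficients of
the characteristic polynomial of $\lambda b_1+b_2$ lie in $\n$, by (i). For
$n\ge l$ the Cayley--Hamilton theorem therefore gives
\[\sum_p\binom np\lambda^pc_{p,n-p}\equiv j_B(\lambda b_1+b_2)^ni_A\equiv0
\pmod{\n I}.\]
Varying $\lambda$ proves the second assertion. The first follows by Nakayama's
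lemma.
\end{proof}

Let $\widehat\km$ and $\widehat\ky$ be the functors pro-represented by
$\widehat\ko_\km$ and $\widehat\ko_\km/I$. For $\zeta\in\widehat\km(\Lambda)$, the
module $E(\zeta)$ is free and deforms $\widehat E_x$. The matrix $b_k$ is nilpotent,
so $P_k$ has the inverse $\sum_nb_k^nz_k^{-n-1}$ on $\{z_k\ne0\}$. On this open set
$E(\zeta)$ is trivialized by $\tau_k(v_1,v_2,w)=w-jP_k^{-1}v_k$. We have
$\tau_1^{-1}(w)=(0,-P_1^{-1}iw,w)$, so the transition matrix is
\begin{equation}\label{trans}
g=\tau_2\tau_1^{-1}=1+jP_2^{-1}P_1^{-1}i .
\end{equation}
(The same expression occurs in Wilson's work on Calogero--Moser spaces \cite{wi}.)
Let $g_A$, $g_B$ be its diagonal blocks. Its block from $W_A$ to $W_B$ is
\begin{equation}\label{block}
\sum_{p,q}c_{pq}\,z_1^{-p-1}z_2^{-q-1}.
\end{equation}
If $\zeta\in\widehat\ky(\Lambda)$, this block vanishes, and the two copies of $W_A$
glue to a subbundle on $U_x$. This defines a morphism $\Phi:\widehat\ky\to D_x$.

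Let $\zeta'\in\widehat\km(\Lambda')$ lift $\zeta\in\widehat\ky(\Lambda)$ along a small
extension. The two copies of $W_A$ are local lifts of the subbundle. So the value of
\eqref{block} at $\zeta'$ is $\epsilon$ times the obstruction of $\Phi(\zeta)$.

\begin{prop}\label{smooth}
The morphism $\Phi$ is smooth.
\end{prop}

\begin{proof}
A lift $\zeta'$ as above exists, because $\km$ is smooth. If $\Phi(\zeta)$ lifts,
then all $c_{pq}(\zeta')$ vanish, so $\zeta'\in\widehat\ky(\Lambda')$ by lemma
\ref{CH}. By \ref{nota}(a) it remains to prove surjectivity on tangent spaces. Note
that $\ky$ and $\km$ have the same tangent space at $\zeta_x$.

Let $\kappa$ be the linear map sending a pair over $R_2$ to the classes of its
bundles $A_{R_2}$ and $B_{R_2}$ in $H^1(U_x,\EEnd A)\oplus H^1(U_x,\EEnd B)$.

If a pair lies in $\ker(\kappa)$, both bundles are trivial deformations. Taking
sections on $U_x$ gives a complex of free modules lifting the resolution
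$A\to E\to B$ of $T_x$. It is then a resolution of a flat deformation of $T_x$. By
lemma \ref{datum} the pair is in the image of $\Phi$.

It now suffices to show that $\kappa\circ\Phi$ and $\kappa$ have the same image. Any
pair over $R_2$ is given by the graph of $t\theta$, with
$\theta\in\Hom(W_A,W_B)\ot O$. At $\zeta_x$ we have $g=1+e$, where
$e=j_AP_2^{-1}P_1^{-1}i_B$. In trivializations adapted to the graph, the transition
matrix is
\[(1-t\theta)(1+e)(1+t\theta)=1+e+t(e\theta-\theta e).\]
So $\kappa$ takes the value $(e\theta,-\theta e)$. For a tangent vector $\dot\zeta$,
formula \eqref{trans} gives
\[\kappa\Phi(\dot\zeta)=\bigl(j_AP_2^{-1}P_1^{-1}\dot\imath_A,\
\dot\jmath_BP_2^{-1}P_1^{-1}i_B\bigr).\]
By linearity we may suppose that $\theta=f\theta_0$, with $f\in O$ and $\theta_0$
constant. Since $z_kP_k^{-1}=1+b_kP_k^{-1}$, the cocycles $fP_2^{-1}P_1^{-1}$ and
$f(b_1,b_2)P_2^{-1}P_1^{-1}$ are cohomologous. So the two values agree if
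\[\dot\imath_A=f(b_1,b_2)\,i_B\theta_0,\qquad
\dot\jmath_B=-\theta_0j_A\,f(b_1,b_2).\]
Then $\dot\imath_Aj_A+i_B\dot\jmath_B=[f(b_1,b_2),i_B\theta_0j_A]$. By the identity
$[uv,w]=[u,vw]+[v,wu]$, this lies in $[b_1,\End V]+[b_2,\End V]$. Hence suitable
$\dot b_1$, $\dot b_2$ complete $\dot\imath_A$, $\dot\jmath_B$ to a tangent vector
of $\km$.
\end{proof}

\Ssect{The space of obstructions}{obsp}
Let $\Omega_x\subset H^2_x(\kn)$ be the subspace annihilated by $\m_x^l$. It is the
sum of the $\Hom(W_A,W_B)\,z_1^{-p-1}z_2^{-q-1}$ with $p+q<l$.

\begin{exam}\label{arc}
Let $e_0,\dots,e_{l-1}$ be a basis of $V$, and put $e_{-1}=e_l=0$. Define
$s(e_k)=e_{k+1}$ and $s'(e_k)=e_{k-1}$, so that
$[s,s']=e_{l-1}e_{l-1}^*-e_0e_0^*$. Choose $\lambda\in\C$, vectors $w_A\in W_A$,
$w_B\in W_B$, and linear forms $w_A^*$, $w_B^*$ with $w_A^*(w_A)=w_B^*(w_B)=1$. Then
\begin{gather*}
b_1=s+\lambda ts',\qquad b_2=ts',\\
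i_A=-t\,e_{l-1}w_A^*,\qquad i_B=e_0w_B^*,\qquad
j_A=w_Ae_{l-1}^*,\qquad j_B=t\,w_Be_0^*
\end{gather*}
is a curve in $\km$. Its origin is a special point, which depends only on $w_A$ and
$w_B^*$, and for which $T_x=O/(z_1^l,z_2)$.

A word in $s,s'$ taking $e_{l-1}$ to $e_0$ contains $s'$ at least $l-1$ times, with
equality only for $s'^{\,l-1}$. So the curve defines a point of
$\widehat\ky(R_{l+1})$, whose obstruction along $R_{l+2}\to R_{l+1}$ is
\begin{equation}\label{lead}
-\,w_Bw_A^*\sum_{p+q=l-1}\lambda^pz_1^{-p-1}z_2^{-q-1}.
\end{equation}
Note also that $\det(g_A)\equiv1-t/(z_1z_2)$ modulo $t^2$.
\end{exam}

A free resolution over $O$ is the sum of the minimal one and a trivial complex. So
the complex $A\to E\to B$ over $O$ is determined up to isomorphism by $T_x$, $r_0$
and $r_1$. Hence, in suitable coordinates and trivializations, the example applies
whenever $T_x$ is the structure sheaf of a curvilinear scheme.

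\begin{theo}\label{obs}
The set of all obstructions of elements of $D_x$, along all small extensions, is
exactly $\Omega_x$.
\end{theo}

\begin{proof}
Call this set $\Omega$. It is the image of the linear map
\[(I/\n I)^*\lra H^2_x(\kn),\qquad
\chi\longmapsto\sum\chi(c_{pq})\,z_1^{-p-1}z_2^{-q-1}.\]
Indeed, by \ref{smooth} every pair is of the form $\Phi(\zeta)$, and a lift $\zeta'$
induces a linear map $I/\n I\to\C\epsilon$. Conversely, let $\chi\ne0$ have kernel
$I'/\n I$. By the Artin--Rees lemma, for $N\gg0$ the map
$\widehat\ko_\km/(I'+\n^N)\to\widehat\ko_\km/(I+\n^N)$ is a small extension, and it
realizes $\chi$.

By lemma \ref{CH} the linear map is injective, and $\Omega\subset\Omega_x$. So we
must show that $\dim(I/\n I)\ge\dim(\Omega_x)$. The left side is the dimension of
the fibre at $\zeta_x$ of the ideal sheaf of $\ky$ in $\km$, and is upper
semicontinuous. Conditions (ii) and (iii) are open. Hence, by \ref{nota}(b),
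$\zeta_x$ is a limit of special points at which $b_1$ has a single Jordan block. At
such a point $b_2$ is a polynomial in $b_1$, so the module $V$ is curvilinear. As
$\Omega$ depends only on the complex $A\to E\to B$, we are reduced to the special
point of example \ref{arc}.

Vary $\lambda$, $w_A^*$ and $w_B$ in \eqref{lead}. This shows that $\Omega$ contains
$\Hom(W_A,W_B)\,z_1^{-p-1}z_2^{-q-1}$ whenever $p+q=l-1$. Next, $z_2$ annihilates
$\Ext^1_O(\widehat F_x,\widehat A_x)=\Ext^2_O(T_x,\widehat A_x)$. So multiplication by
$z_2$ on $\widehat F_x$ lifts to a morphism $\widehat F_x\to\widehat E_x$. Hence
$\widehat E_x$ has an automorphism inducing $1$ on $\widehat A_x$ and $1+z_2$ on
$\widehat B_x$. It acts on $D_x$ by changing the identification of the closed fibre,
and it multiplies obstructions by $1+z_2$. Therefore $z_2\Omega\subset\Omega$, which
gives all the remaining monomials.
\end{proof}

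\Ssect{The reduced germ}{red}
For $0\le k\le l$, let $\widetilde\ky^k$ be the scheme of the $(\zeta,V')$, where
$\zeta\in\km$ and $V'$ is an invariant subspace of dimension $k$ with
$\im(i_A)\subset V'\subset\ker(j_B)$. It is projective over $\km$. Let $\ky^k$ be its
image. Taking for $V'$ the invariant subspace generated by $\im(i_A)$, we see that
$\ky=\bigcup_k\ky^k$ as a set.

Expanding \eqref{trans} in $z_1^{-1}$ and $z_2^{-1}$, we define regular functions
$h_{pq}$ on $\km$ by
\[\log\det(g_A)=\sum_{p,q\ge0}h_{pq}\,z_1^{-p-1}z_2^{-q-1}.\]
At any point of $\widehat\km(\Lambda)$ this sum is finite. So the $h_{pq}$ tend to 0
in $\widehat\ko_\km$.

\begin{prop}\label{comp}
{\rm 1 -} The $h_{pq}$ are nilpotent on $\ky$.

{\rm 2 -} If $\min(r_0,r_1)=1$, then $\ky_{\rm red}$ is smooth at $\zeta_x$.

{\rm 3 -} Otherwise the analytic germ $(\ky,\zeta_x)$ has exactly $l+1$ irreducible
components, the germs of the $\ky^k$.
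\end{prop}

\begin{proof}
At any closed point of $\km$ we have $P_1P_2+ij=P_2P_1$. Hence, in $\C(z_1,z_2)$,
\[\det(g)=\det(1+P_2^{-1}P_1^{-1}ij)=\det(P_2^{-1}P_1^{-1}P_2P_1)=1.\]
If $(\zeta,V')\in\widetilde\ky^k$, then $b_1,b_2,i_A,j_A$ restrict to a solution of
the ADHM equation on $(V',W_A)$, whose matrix \eqref{trans} is $g_A$. So
$\det(g_A)=\det(g_B)=1$ at every closed point of $\ky$. This proves 1.

We show that $\widetilde\ky^k$ is smooth at each point $(\zeta_x,V')$. It is a
homogeneous fibration over the Grassmannian, so we may fix $V'$. Let $\gq$ be the
algebra of endomorphisms preserving $V'$. Its orthogonal $\gq^\perp$ consists of the
endomorphisms that vanish on $V'$ and have image in $V'$. The fibre is the zero
scheme of the map $[b_1,b_2]+ij$, with values in $\gq$, on the vector space
\[\{b_1,b_2\in\gq,\ \im(i_A)\subset V'\subset\ker(j_B)\}.\]
Let $\xi\in\End(V)$ be orthogonal to the image of its differential at $\zeta_x$.
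Varying $b_1$, $b_2$, $i_A$ and $j_B$, we find
\[[b_1,\xi],\ [b_2,\xi]\in\gq^\perp,\qquad j_A\xi(V')=0,\qquad
\im(\xi i_B)\subset V' .\]
So $\xi(V')$ and $\xi^{-1}(V')$ are invariant. By (iii) the first is zero, and by
(ii) the second is $V$. Thus $\xi\in\gq^\perp$, and the differential is onto $\gq$.

If $r_0=1$, then $g_A=1$ at the closed points of $\ky$, that is,
$j_Ab_2^qb_1^pi_A=0$ for all $p,q$. By (iii) the forms $j_Ab_2^qb_1^p$ span $V^*$ at
$\zeta_x$, hence nearby. So near $\zeta_x$ we have $i_A=0$ on $\ky_{\rm red}$, and
$\ky_{\rm red}=\widetilde\ky^0$. If $r_1=1$, the same argument with $g_B$ and (ii)
gives $\ky_{\rm red}=\widetilde\ky^l$. This proves 2.

The fibre of $\widetilde\ky^k$ over $\zeta_x$ is the fixed locus of the unipotent
group $\exp(\C b_1+\C b_2)$ in the Grassmannian. By \ref{nota}(c) it is nonempty and
connected. Suppose that a product of two holomorphic germs at $\zeta_x$ vanishes on
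$\ky^k$. Then one factor vanishes on a connected smooth neighbourhood of this fibre.
By properness it vanishes on the germ of $\ky^k$. So this germ is irreducible.

Finally let $r_0,r_1\ge2$. We find points arbitrarily close to $\zeta_x$ which lie in
$\ky^k$ and in no other $\ky^{k'}$. By \ref{nota}(b), move $(b_1,b_2)$ to a commuting
pair in which $b_1$ has distinct eigenvalues. Use an eigenbasis $v_1,\dots,v_l$, and
let $V'$ be spanned by $v_1,\dots,v_k$. Choose a small $i_A$ whose $\nu$-th row is
nonzero exactly for $\nu\le k$, and vanishes on $j_Av_\nu$. Choose a small $j_B$ whose
$\nu$-th column is nonzero exactly for $\nu>k$, and is killed by the $\nu$-th row of
$i_B$. Then $ij$ lies in $\gq$ and has zero diagonal. So $ij=-[b_1,c]$ for a small
$c\in\gq$. Replacing $b_2$ by $b_2+c$ gives a point of $\ky^k$. At this point $V'$ is
the only $b_1$-stable subspace between $\im(i_A)$ and $\ker(j_B)$. This proves 3.
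\end{proof}

\section{The formal module of a wide extension}

\Ssect{Gluing}{glue}
Fix a finite affine open cover $(X_\alpha)$ of $X$ such that each point of $Z$ lies
in only one $X_\alpha$, and each $X_\alpha$ contains at most one point of $Z$. The
intersections of distinct $X_\alpha$ are affine and lie in $U$. If
$x\in X_\alpha\cap Z$ and $G$ is locally free, then
$H^1(X_\alpha\cap U,G)=H^2_x(G)=H^1(U_x,G)$.

\begin{lemm}\label{gluing}
{\rm 1 -} The traces on $A$ and $B$ give an injection
$H^2(\gp)\to H^2(\ko_X)^{\oplus2}$.

{\rm 2 -} Let $(E_\Lambda,A_\Lambda)$ be a pair on $X$, and let
$(E'_\alpha,A'_\alpha)$ be lifts of it on the $X_\alpha$ along a small extension.
Suppose that $\det(A_\Lambda)$ has a lift on $U$ which is isomorphic on each
$X_\alpha\cap U$, as a lift, to $\det(A'_\alpha)$. Then the $(E'_\alpha,A'_\alpha)$
glue to a lift of the pair on $X$.
\end{lemm}

\begin{proof}
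The morphism $\gp\to\EEnd(A)\oplus\EEnd(B)$ has kernel $\HHom(B,A)$ and cokernel of
finite length. So 1 follows from $(H)$.

On $X_\alpha\cap X_\beta$ the two lifts are isomorphic, and the automorphisms of a
lift are the sections of $\gp$. The obstruction to gluing is thus a \v Cech class
$o\in H^2(\gp)$. Its trace on $A$ is the obstruction to gluing the $\det(A'_\alpha)$,
which vanishes by hypothesis. The sum of its two traces is the obstruction to lifting
$\det(E_\Lambda)$, which vanishes by \ref{nota}(d). Hence $o=0$.
\end{proof}

For $\xi\in D_x(\Lambda)$, let $\delta_x(\xi)\in H^2_x(\ko_X)\ot\m_\Lambda$ be the
class of $\det(A_\Lambda)$. Consider the exact sequence
\begin{equation}\label{loc}
H^1(X,\ko_X)\lra H^1(U,\ko_X)\lra\bigoplus_{x\in Z}H^2_x(\ko_X)\lra H^2(X,\ko_X).
\end{equation}
Let $D_Z\subset\prod_xD_x$ be the subfunctor of the $(\xi_x)$ for which
$(\delta_x(\xi_x))$ maps to zero in $H^2(X,\ko_X)\ot\m_\Lambda$. By \eqref{loc},
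restriction maps $D^+$ to $D_Z$.

\begin{prop}\label{locglob}
The morphism $D^+\to D_Z$ is smooth.
\end{prop}

\begin{proof}
Take a pair over $\Lambda$, a small extension $\Lambda'\to\Lambda$, and a lift
$(\xi'_x)\in D_Z(\Lambda')$ of the image of the pair. Choose lifts $E'_\alpha$ of
$E_\Lambda$. Lifts $A'_\alpha$ exist: if $x\in X_\alpha\cap Z$, the obstruction lies in
$H^2_x(\kn)$, and it vanishes because $\xi'_x$ exists. The completion of
$(E'_\alpha,A'_\alpha)$ differs from $\xi'_x$ by an element of $\widehat\kn_x$. The
cokernel of $\EEnd(E)\to\kn$ has finite length, so
\[\widehat\kn_x=H^0(X_\alpha,\kn)+\im(\End\widehat E_x).\]
We can therefore change $A'_\alpha$ so that this completion is isomorphic to $\xi'_x$.

By \eqref{loc}, some class in $H^1(U,\ko_X)\ot\m_{\Lambda'}$ has the local components
$\delta_x(\xi'_x)$. After correction by an element of $H^1(X,\ko_X)\ot\m_{\Lambda'}$,
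it lifts the class of $\det(A_\Lambda)$. The corresponding line bundle is isomorphic to
$\det(A'_\alpha)$ on $X_\alpha\cap U$. Since automorphisms lift, the two are isomorphic
as lifts. Lemma \ref{gluing} now applies.
\end{proof}

We can now define $Q$. For $\omega\in H^0(\omega_X)$, write
$\omega=\sum\omega^x_{pq}z_1^pz_2^q\,dz_1\wedge dz_2$ at each $x\in Z$. Let $h^x_{pq}$
be the functions of \ref{red} on $\ky_x$. Put
\[Q=\widehat\ko_{\prod\ky_x,(\zeta_x)}\Big/
\Bigl(\ \sum_{x\in Z}\sum_{p,q}\omega^x_{pq}h^x_{pq}\ ;\ \omega\in H^0(\omega_X)\Bigr).\]
Ideals in a complete noetherian local ring are closed. So these relations are nilpotent,
by proposition \ref{comp}.

The class $\delta_x(\Phi(\zeta))$ is that of $\log\det(g_A)$, and Serre duality pairs
the image of $H^2_x(\ko_X)$ with $H^0(\omega_X)$ by the residue at $x$. Hence $h_Q$ is
the inverse image of $D_Z$ in $\prod\widehat\ky_x$. By proposition \ref{smooth}, the
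morphism $h_Q\to D_Z$ is smooth.

\Ssect{Extension of the subbundle}{extsub}
We have $H^0(U,\kn)=\Hom(A,B)=0$. So, by induction on the length of $\Lambda$, a
deformation $E_\Lambda$ underlies at most one pair. Thus $D^+$ is a subfunctor of the
deformation functor $D$ of $E$.

\begin{theo}\label{jets}
If $(J)$ holds, then $D^+=D$. The converse is true if $p_g(X)=0$.
\end{theo}

\begin{proof}
Since $H^1(X,\kn)=0$, the group $H^1(U,\kn)$ is the kernel of
$\bigoplus H^2_x(\kn)\to H^2(X,\kn)$. Likewise
$\Ext^1(\ki_\gamma A,B)=\Ext^1(\ki_\gamma,\kn)$ is the kernel of
$\Ext^2(\ko_X/\ki_\gamma,\kn)\to H^2(X,\kn)$. As $\kn$ has depth 2, we have
$\Ext^2(\ko_X/\ki_\gamma,\kn)=\bigoplus\Omega_x$. Hence, inside $\bigoplus H^2_x(\kn)$,
\begin{equation}\label{inter}
\Ext^1(\ki_\gamma A,B)=H^1(U,\kn)\cap\bigoplus_{x\in Z}\Omega_x .
\end{equation}
Let $E_{\Lambda'}$ be a deformation whose reduction along a small extension underlies a
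pair. The obstruction to lifting $A_\Lambda$ lies in $H^1(U,\kn)$, and its local
components lie in the $\Omega_x$ by theorem \ref{obs}. Under $(J)$ it is zero. By
induction, $D^+=D$.

Now suppose that $p_g(X)=0$, and that \eqref{inter} contains $\eta=(\eta_x)\ne0$. By
theorem \ref{obs}, each $\eta_x$ is the obstruction of a local pair along some small
extension $\Lambda'_x\to\Lambda_x$. Form the algebra
$\C\oplus\bigoplus_x\m_{\Lambda'_x}$, in which distinct ideals $\m_{\Lambda'_x}$ have
product zero, and identify all the generators $\epsilon$. This gives a single small
extension $\Lambda'\to\Lambda$ and, by base change, elements $\xi_x\in D_x(\Lambda)$ with
obstructions $\eta_x$. Here $D_Z=\prod D_x$. So by proposition \ref{locglob} the $\xi_x$
come from a pair $(E_\Lambda,A_\Lambda)$ on $X$. This pair does not lift. It is enough to
show that $E_\Lambda$ does.

Choose lifts $E'_\alpha$ and isomorphisms between them on the intersections. They define
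the obstruction $o\in H^2(\EEnd E)$ to lifting $E_\Lambda$. Let $\kt_\alpha$ be the torsor
of lifts of $A_\Lambda$ in $E'_\alpha$, and let $\kt$ be a torsor on $U$ of class $\eta$.
On $X_\alpha\cap U$ they have the same class, so we may identify them. The chosen
isomorphisms then act on $\kt$ by translations. These form a 1-cochain of $\kn$, whose
coboundary represents the image of $o$ in $H^2(\kn)$. So this image is zero. But
$H^2(\gp)=0$ by lemma \ref{gluing}, so $H^2(\EEnd E)\to H^2(\kn)$ is injective. Hence
$o=0$.
\end{proof}

\Ssect{Proof of theorem B}{proofB}
Assertion 1 is theorem \ref{jets}.

By uniqueness of the subbundle, the inverse image of $D^+$ in $h_{R_E}$ is compatible with
fibre products along surjections. By \cite{sc} it is pro-representable. Being a subfunctor,
it is pro-represented by a quotient $R_E/\mathfrak a$. The morphism
$h_{R_E/\mathfrak a}\to D^+$ is smooth by base change. By \ref{glue}, both
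$h_{R_E/\mathfrak a}$ and $h_Q$ are then smooth over $D_Z$. The functor $D_Z$ has a hull,
cut out by $p_g(X)$ equations in the hull of $\prod D_x$. By \ref{nota}(a), the rings
$R_E/\mathfrak a$ and $Q$ are power series rings over this hull. Under $(J)$ we have
$\mathfrak a=0$, which proves 2.

Assume only $(C)$. For any deformation over $R_n$, the sheaf $\kf^0_n$ is a quotient bundle
on $U$, by \eqref{flat}. So $D^+(R_n)=D(R_n)$ for all $n$, and every local homomorphism
$R_E\to\C[[t]]$ kills $\mathfrak a$. The kernels of these homomorphisms intersect in the
nilradical, so $\mathfrak a$ is nilpotent. Thus, up to formal variables, $(R_E)_{\rm red}$
is $Q_{\rm red}$, the completed local ring of $\prod(\ky_x)_{\rm red}$. A product of
irreducible analytic germs is irreducible, and completion preserves the number of
components of an analytic germ. So 3 follows from proposition \ref{comp}.\qed

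\begin{exam}
Suppose that $p_g(X)=0$, that all $\ell_x$ equal 1, and that $(J)$ holds. The equations of
$\ky_x$ are $i_Aj_A+i_Bj_B=0$ and $j_Bi_A=0$. Use moving bases of $W_A$ and $W_B^*$ whose
first vectors are $j_A$ and $i_B$. Up to formal variables, $R_E$ is then the completed tensor
product of $\ell$ copies of
\[\C[[u_1,\dots,u_{r_0},v_1,\dots,v_{r_1}]]\big/
\bigl(u_1+v_1,\ u_\mu v_\nu\text{ for all }\mu,\nu\bigr).\]
So the quadratic equations of \cite[9.2.3]{dr} need no terms of higher order.
\end{exam}

\section{Multiple deformations}

In this chapter we assume $(C)$.

\Ssect{Deformations of the morphisms $E\to F'$}{husk}
Let $F\subset F'\subset B$. A deformation of $\pi':E\to F'$ is a morphism
$E_\Lambda\to F'_\Lambda$ between deformations which lifts $\pi'$. By the usual criterion for
the existence of a morphism of extensions \cite[4.3.3]{dr}, $\bT(F')$ is the set of classes of
the sources of such deformations over $R_2$. The space $\bT$ of \cite[7.6]{dr} is
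$\bT(F)\cap\bT(B)$.

On $U$, a deformation of $\pi'$ is a surjection of vector bundles, so it defines a pair. The
sheaf $F'$ is torsion free on a smooth surface. So $F'_\Lambda$ has a locally free resolution
of length one, and hence a determinant. Consequently:
\begin{equation}\label{det}
\text{for such a pair, }\det(A_\Lambda)\text{ and }\det(B_\Lambda)
\text{ extend to line bundles on }X\times\Spec\Lambda .
\end{equation}

\begin{prop}\label{unobs}
Deformations of $\pi'$ lift along every small extension.
\end{prop}

\begin{proof}
On the affine set $X_\alpha$, we lift $F'_\Lambda$ to a sheaf $F'_\alpha$ by lifting the
morphism in a resolution of length one. We lift $E_\Lambda$ to a bundle $E'_\alpha$. The
morphism lifts too, because $E'_\alpha$ is projective. The line bundle
$\det(E_\Lambda)\ot\det(F'_\Lambda)^{-1}$ lifts on $X$, and on the affine set $X_\alpha$ any
lift is isomorphic to $\det(E'_\alpha)\ot\det(F'_\alpha)^{-1}$. So the associated pairs glue,
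by lemma \ref{gluing}. The intersections lie in $U$, so the morphisms
$E'_\alpha\to F'_\alpha$ glue as well.
\end{proof}

\Ssect{Proof of theorem C}{proofC}
1 - By proposition \ref{unobs}, $\bT(F')\subset V_n$ for all $n\ge2$.

Conversely, let $\ke$ be a deformation over $R_n$, with $n\ge n_0$, and let $\sigma$ be its
first order class. Lemma \ref{langton} gives a chain
$F=F^0\subset\cdots\subset F^{n-1}\subset B$. Since $(B/F)_x$ has length $\ell_x$, there is
$k_x\le\ell_x\le n-2$ such that $F^{k_x}$ and $F^{k_x+1}$ agree at $x$. By \eqref{flat}, the
sheaf $\kf_2^{k_x}$ is flat over $R_2$ on $U\cup\{x\}$, and $t^{k_x}$ identifies $\kf^0_2$ with
it on $U$. These sheaves glue to a deformation over $R_2$ of the subsheaf $F'\subset B$ whose
stalk at each $x\in Z$ is $F^{k_x}_x$. The morphisms $t^{k_x}:\ke/t^2\ke\to\kf_2^{k_x}$ glue to
a deformation of $E\to F'$. So $\sigma\in\bT(F')$.

\medskip

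2 - Take the element of $D_x(R_{\ell_x+1})$ given by example \ref{arc} at the chosen point, and
constant pairs at the other points of $Z$. As $p_g(X)=0$, proposition \ref{locglob} shows that
they come from a pair on $X$. Its first order class $\sigma$ lies in $V_{\ell_x+1}=V_{n_0-1}$.
But $\det(A_{R_2})$ has the nonzero class $-t/(z_1z_2)$ on $U_x$. By \eqref{det} and the
uniqueness of the subbundle, $\sigma$ lies in no $\bT(F')$. So $\sigma\notin V_{n_0}$.

\medskip

3 - Suppose that $r_0=r_1=1$ and $\sigma\in\bT(F')$. By \eqref{det}, the line bundles $A_{R_2}$
and $B_{R_2}$ extend over $X$. The morphisms $A_{R_2}\to E_{R_2}\to B_{R_2}$ extend too, because
$Z$ has codimension 2. So $\sigma\in\bT$, and $\bigcap V_n=\bT$ by 1.

Suppose now that $\ell_x=1$ and $r_1\ge2$. Choose $0\ne v\in\ker(i_B)$, and consider the line in
$\ky_x$ through $\zeta_x$ on which $j_B=tv$ and the other data are constant. Along it
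\[g_A=1,\qquad g_B=1+t\,\frac{v\,i_B}{z_1z_2}.\]
If instead $r_0\ge2$, choose a linear form $u\ne0$ on $W_A$ with $uj_A=0$, and take $i_A=tu$.
Then
\[g_A=1+t\,\frac{j_A\,u}{z_1z_2},\qquad g_B=1 .\]
In both cases $\det(g_A)=1$. With constant pairs at the other points, the line gives compatible
elements of the $D_Z(R_n)$. By proposition \ref{locglob} they come from compatible pairs on $X$,
whose first order class $\sigma$ lies in every $V_n$. One of $A_{R_2}$, $B_{R_2}$ is a nontrivial
deformation on $U_x$, so it does not extend to a vector bundle at $x$. By uniqueness of the
subbundle, $\sigma\notin\bT$.\qed

\end{document}
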